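\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gw}{\mathfrak w}
\newcommand{\gd}{\mathfrak d}
\newcommand{\B}{\vec{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dott}{\,\cdot\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of Square Root Domains]{A Short Proof of the Stability of Square Root Domains Under Additive Perturbations}
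\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gesztesy, Hofmann, and Nichols that
$$
\dom\big((T_0+W)^{1/2}\big)=\dom\big(T_0^{1/2}\big)
$$
for a class of additive perturbations $W$ of an m-accretive operator $T_0$. The proof is one triangle inequality for resolvents in an $L^2$-norm with respect to the spectral parameter. It requires only square integrability where integrability was assumed before.

The same inequality gives their square root theorem for
$$
-\dv(a\nabla\dott)+\B_1\cdot\nabla+\dv\big(\B_2\dott\big)+V
$$
in $L^2(\bbR^n)$ with $\B_j\in L^n+L^\infty$ and $V\in L^{n/2}+L^\infty$, directly from the unperturbed case. No off-diagonal estimates, Carleson measures, or $T(b)$ arguments are needed for this reduction.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Our purpose is to simplify the proofs of the two stability theorems for square root domains due to Gesztesy, Hofmann, and Nichols \cite{GHN16}. The first one is abstract. Let $T_0$ be m-accretive in a Hilbert space $\cH$, and let $T$ be the sum of $T_0$ and $W=B^*A$, defined through Kato's resolvent formula \cite{Ka66}. If $T$ is m-accretive and the factors $A$, $B$ satisfy an integrability condition, then
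\begin{equation} \label{1.1}
\dom\big(T^{1/2}\big)=\dom\big(T_0^{1/2}\big),\quad
\dom\big((T^*)^{1/2}\big)=\dom\big((T_0^*)^{1/2}\big)
\end{equation}
(\cite[Theorem 2.4, Corollary 2.7]{GHN16}; we use the numbering of the arXiv version). The second theorem concerns the operator
\begin{equation} \label{1.2}
M_a=L_a+\B_1\cdot\nabla+\dv\big(\B_2\dott\big)+V,\quad L_a=-\dv(a\nabla\dott),
\end{equation}
in $L^2(\bbR^n)$, with bounded elliptic $a$ and lower-order coefficients in the critical spaces $L^n+L^\infty$ and $L^{n/2}+L^\infty$. It identifies the square root domain of $M_a$ as $W^{1,2}(\bbR^n)$, with a homogeneous estimate when the coefficients are small (\cite[Theorems 4.2 and 4.7]{GHN16}). Critical coefficients do not in general satisfy the hypotheses of the abstract theorem.

Some background is in order. Kato \cite{Ka61} proved that the fractional powers of order less than $1/2$ of an m-accretive operator and of its adjoint have equal domains. For square roots this is false, by examples of Lions \cite{Li62} and, for sectorial forms, of McIntosh \cite{Mc72}. For $L_a$ it is true, by the theorem of Auscher, Hofmann, Lacey, McIntosh, and Tchamitchian \cite{AHLMT02}. Perturbations of strictly lower order are well understood, see \cite{AT98} and \cite[Proposition 2.5]{AM16}, but the critical terms in \eqref{1.2} scale like $L_a$ itself. They are handled in \cite{GHN16} by carrying out the scheme of \cite{AHLMT02} for $M_a$. This involves off-diagonal resolvent bounds, almost orthogonality, a Carleson measure estimate, and $T(b)$ test functions, with separate arguments for $n=2$. Later work on related problems with unbounded lower-order or boundary terms, such as \cite{Ba18}, \cite{BHLMP20}, \cite{BR26}, likewise develops the harmonic analysis for the perturbed operator.

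We proceed differently. For m-accretive $S$ and $E>0$, the norm
\begin{equation} \label{1.3}
f\mapsto\bigg(\int_E^\infty d\lambda\,\big\|(S+\lambda)^{-1}f\big\|^2\bigg)^{1/2}
\end{equation}
is equivalent to $\|(S+E)^{-1/2}f\|$, and so it determines $\dom\big((S^*)^{1/2}\big)$ by duality. Hence it suffices to show that a difference of resolvents is small relative to \eqref{1.3}. In the abstract theorem this is immediate from Kato's formula. For the terms $\dv(\B_2\dott)+V$ it follows from H\"older's and Hardy's inequalities, once the gradient of the resolvent is known to map $L^2$ into $L^p$ for some $p>2$. The remaining term $\B_1\cdot\nabla$ needs no new estimate, because its adjoint has the form $\dv(\B\dott)$.

The ingredients are classical. The norm equivalence is an instance of McIntosh's quadratic estimates \cite{Mc86}, \cite{ADM96}. The gain of integrability is Meyers' estimate \cite{Me63}, and we prove it by the familiar Neumann series and interpolation argument (cf.\ \cite{Gr89}). Such a gain is also used in \cite{GHN16}, where $\B_1\cdot\nabla$ is separated from the other two terms as well. That a little extra regularity can decide a square root problem goes back to \cite{Li62} and \cite{Mc85}. Perturbation arguments with a shift in a scale of spaces are developed in \cite{HHK06} and \cite{KKW06}. Our contribution is to combine these ideas so that both theorems follow from one comparison lemma. The only deep result used is that of \cite{AHLMT02}, and only for \eqref{1.2}. It is the case $\B_1=\B_2=0$, $V=0$ of the second theorem, and it is an input in \cite{GHN16} too.

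Section \ref{s2} contains the comparison lemma and the proof of \eqref{1.1}, under a weaker hypothesis than in \cite{GHN16}. Section \ref{s3} treats \eqref{1.2} in all dimensions $n\geq2$ at once, and this is where most of the saving occurs. For completeness, Appendix \ref{sA} proves the norm equivalence.

We close with notation and standard facts. Hilbert spaces are complex, and scalar products are linear in the second entry. We write $S+\lambda$ for $S+\lambda I$ and put $R_S(\lambda)=(S+\lambda)^{-1}$. An operator $D$ is called \emph{strictly m-accretive} if $D-\delta$ is m-accretive for some $\delta>0$. If $S$ is m-accretive, then so is $S^*$, one has $(S^{1/2})^*=(S^*)^{1/2}$, and $\dom(S)$ is a core for $S^{1/2}$. Moreover, for $\lambda>0$,
\begin{equation} \label{1.4}
\begin{split}
&\big\|(S+\lambda)^{-1/2}\big\|\leq\lambda^{-1/2},\quad
\dom\big((S+\lambda)^{1/2}\big)=\dom\big(S^{1/2}\big),\\
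&\big\|(S+\lambda)^{1/2}u-S^{1/2}u\big\|\leq\lambda^{1/2}\|u\|,\quad u\in\dom\big(S^{1/2}\big).
\end{split}
\end{equation}
These facts follow from the integral formulas for square roots in \cite[Sect.\ V.3.11]{Ka80}; see also \cite{Ka61}. The norm of $L^q(\bbR^n)$ or $L^q(\bbR^n)^n$ is denoted by $\|\cdot\|_q$.

\section{The Abstract Stability Theorem} \label{s2}

We begin with the quadratic estimate behind \eqref{1.3}. Its short proof is in Appendix \ref{sA}.

\begin{lemma} \label{l2.1}
If $D$ is strictly m-accretive in $\cH$, then
\begin{equation} \label{2.1}
\frac2\pi\big\|D^{-1/2}f\big\|^2\leq\int_0^\infty dt\,\big\|(D+t)^{-1}f\big\|^2
\leq\frac\pi2\big\|D^{-1/2}f\big\|^2,\quad f\in\cH.
\end{equation}
\end{lemma}

Both stability theorems will be deduced from the following comparison lemma.

\begin{lemma} \label{l2.2}
Let $S+E$ and $T+E$ be strictly m-accretive in $\cH$, and suppose that
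\begin{equation} \label{2.2}
\int_E^\infty d\lambda\,\|R_T(\lambda)f-R_S(\lambda)f\|^2
\leq\frac14\int_E^\infty d\lambda\,\|R_S(\lambda)f\|^2,\quad f\in\cH.
\end{equation}
Then $(T^*+E)^{1/2}$ and $(S^*+E)^{1/2}$ have the same domain, and on it
\begin{equation} \label{2.3}
\pi^{-1}\big\|(S^*+E)^{1/2}u\big\|\leq\big\|(T^*+E)^{1/2}u\big\|\leq\pi\big\|(S^*+E)^{1/2}u\big\|.
\end{equation}
\end{lemma}
\begin{proof}
By the triangle inequality in $L^2((E,\infty);\cH)$, the norm of $R_T(\cdot)f$ lies between $1/2$ and $3/2$ times that of $R_S(\cdot)f$. By Lemma \ref{l2.1}, the norms $\|(T+E)^{-1/2}f\|$ and $\|(S+E)^{-1/2}f\|$ therefore differ by at most a factor $\pi$. Their dual norms are those in \eqref{2.3}. Indeed, for $D\in\{S+E,T+E\}$, the definition of the adjoint of $D^{1/2}$ shows that
$$
\sup_{f\neq0}\frac{|(u,f)|}{\|D^{-1/2}f\|}
$$
is finite precisely when $u\in\dom\big((D^*)^{1/2}\big)$, and then equals $\|(D^*)^{1/2}u\|$.
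\end{proof}

Next, we describe the perturbations to be considered.

\begin{hypothesis} \label{h2.3}
$(i)$ Let $T_0$ be m-accretive in $\cH$, and let $A$, $B$ be closed operators from $\cH$ to a Hilbert space $\cK$ with $\dom(A)\supseteq\dom\big(T_0^{1/2}\big)$ and $\dom(B)\supseteq\dom\big((T_0^*)^{1/2}\big)$. For $\lambda>0$ define the bounded operators
$$
Y(\lambda)=A(T_0+\lambda)^{-1/2},\quad Z(\lambda)=B(T_0^*+\lambda)^{-1/2},
$$
and put $\kappa(\lambda)=\|Y(\lambda)\|\,\|Z(\lambda)\|$. \\
$(ii)$ Assume that $\kappa(\lambda)\to0$ as $\lambda\to\infty$ and that, for some $E_0>0$,
\begin{equation} \label{2.4}
\int_{E_0}^\infty d\lambda\,\lambda^{-1}\kappa(\lambda)^2<\infty.
\end{equation}
$(iii)$ Let $T$ be an m-accretive operator which, for all large $\lambda$, obeys Kato's formula
\begin{equation} \label{2.5}
R_T(\lambda)=R_{T_0}(\lambda)-\ol{R_{T_0}(\lambda)B^*}\,
\Big[I_{\cK}+\ol{AR_{T_0}(\lambda)B^*}\Big]^{-1}AR_{T_0}(\lambda).
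\end{equation}
\end{hypothesis}

Since $Z(\lambda)^*=\ol{(T_0+\lambda)^{-1/2}B^*}$, the bracket in \eqref{2.5} equals $I_{\cK}+Y(\lambda)Z(\lambda)^*$. It is invertible as soon as $\kappa(\lambda)<1$.

\begin{theorem} \label{t2.4}
Assume Hypothesis \ref{h2.3}. Then
$$
\dom\big(T^{1/2}\big)=\dom\big(T_0^{1/2}\big),\quad
\dom\big((T^*)^{1/2}\big)=\dom\big((T_0^*)^{1/2}\big).
$$
In particular, if $\dom\big(T_0^{1/2}\big)=\dom\big((T_0^*)^{1/2}\big)$, then all four domains coincide.
\end{theorem}
\begin{proof}
Choose $E>0$ so large that $\int_E^\infty d\lambda\,\lambda^{-1}\kappa(\lambda)^2\leq(8\pi)^{-1}$, and that \eqref{2.5} and $\kappa(\lambda)\leq1/2$ hold for $\lambda\geq E$. For such $\lambda$, formula \eqref{2.5} reads
\begin{equation} \label{2.6}
R_T(\lambda)-R_{T_0}(\lambda)=(T_0+\lambda)^{-1/2}X(\lambda)(T_0+\lambda)^{-1/2},
\quad\|X(\lambda)\|\leq2\kappa(\lambda),
\end{equation}
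with $X=-Z^*[I_{\cK}+YZ^*]^{-1}Y$. By \eqref{1.4} and Lemma \ref{l2.1} for $D=T_0+\lambda$,
$$
\|R_T(\lambda)f-R_{T_0}(\lambda)f\|^2
\leq\frac{4\kappa(\lambda)^2}{\lambda}\big\|(T_0+\lambda)^{-1/2}f\big\|^2
\leq\frac{2\pi\kappa(\lambda)^2}{\lambda}\int_E^\infty d\mu\,\|R_{T_0}(\mu)f\|^2.
$$
Integration over $\lambda\geq E$ gives \eqref{2.2} with $S=T_0$. Lemma \ref{l2.2} and \eqref{1.4} yield the second equality. The adjoint of \eqref{2.6} is an identity of the same form for $T^*$ and $T_0^*$, and it yields the first.
\end{proof}

\begin{remark} \label{r2.5}
$(i)$ The hypotheses of \cite[Theorem 2.4]{GHN16} include items $(i)$ and $(iii)$ above and $\kappa(\lambda)\to0$. They further require that $\int_R^\infty d\lambda\,\lambda^{-1}\kappa(\lambda+E)$ be finite for some $R>0$ and all large $E$, and tend to zero as $E\to\infty$. Finiteness of this integral, together with $\kappa(\lambda)\to0$, implies \eqref{2.4}. Thus Theorem \ref{t2.4} contains \cite[Theorem 2.4, Corollary 2.7]{GHN16}. It also allows $\kappa(\lambda)=O((\ln\lambda)^{-\beta})$ for every $\beta>1/2$, where integrability calls for $\beta>1$. \\
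$(ii)$ Adding a constant to $T_0$ and $T$ extends the theorem to quasi-m-accretive operators, and in particular to m-sectorial ones. The applications to Dirichlet, Neumann, and mixed boundary conditions in \cite[Sect.\ 3]{GHN16} therefore go through unchanged.
\end{remark}

\section{Divergence Form Operators at the Critical Index} \label{s3}

We now apply Lemma \ref{l2.2} to \eqref{1.2}. In this section the constants implicit in $\lesssim$ and $\approx$ depend only on $n$ and on the ellipticity constants $a_1$, $a_2$ below.

\begin{hypothesis} \label{h3.1}
Let $n\geq2$. \\
$(i)$ Suppose that $a:\bbR^n\to\bbC^{n\times n}$ is measurable and that, for some $0<a_1\leq a_2$,
$$
\Re(\xi,a(x)\xi)_{\bbC^n}\geq a_1|\xi|^2,\quad|a(x)\xi|\leq a_2|\xi|,
\quad\xi\in\bbC^n,\ \text{a.e.\ }x\in\bbR^n.
$$
$(ii)$ Suppose that $\B_j=\B_{j,n}+\B_{j,\infty}$, $j=1,2$, and $V=V_{n/2}+V_\infty$, where each summand lies in the Lebesgue space indicated by its last subscript. If $n=2$, suppose in addition that $\dv\B_{j,n}=0$, $j=1,2$, and $V_{n/2}=0$.
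\end{hypothesis}

For $\eps,E>0$ we call the coefficients, or the operator $M_a$, \emph{$(\eps,E)$-small} if
\begin{equation} \label{3.1}
\big\|\B_{j,n}\big\|_n\leq\eps,\quad\|V_{n/2}\|_{n/2}\leq\eps,\quad
\big\|\B_{j,\infty}\big\|_\infty\leq\eps E^{1/2},\quad\|V_\infty\|_\infty\leq\eps E,
\quad j=1,2.
\end{equation}
On the Schwartz space $\cS(\bbR^n)$ we introduce the forms
$$
\gw(v,u)=\big(v,\B_1\cdot\nabla u\big)-\big(\nabla v,\B_2u\big)+(v,Vu),\quad
\gq(v,u)=(\nabla v,a\nabla u)+\gw(v,u),
$$
and we write
$$
\gq_\lambda(v,u)=\gq(v,u)+\lambda(v,u),\quad
\|u\|_{1,\lambda}^2=\|\nabla u\|_2^2+\lambda\|u\|_2^2,\quad\lambda>0.
$$
For small coefficients, Lemma \ref{l3.4} below shows that $\gq$ extends by continuity to a closed sectorial form on $W^{1,2}(\bbR^n)$. By definition, $M_a$ is the associated m-sectorial operator. The adjoint form arises from the substitution
\begin{equation} \label{3.2}
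\big(a,\B_1,\B_2,V\big)\mapsto\Big(a^*,-\ol{\B_2},-\ol{\B_1},\ol V\Big),
\end{equation}
which preserves both Hypothesis \ref{h3.1} and \eqref{3.1}.

The result we take from \cite{AHLMT02} is that, under Hypothesis \ref{h3.1}\,$(i)$,
\begin{equation} \label{3.3}
\dom\big(L_a^{1/2}\big)=W^{1,2}(\bbR^n),\quad\big\|L_a^{1/2}u\big\|_2\approx\|\nabla u\|_2.
\end{equation}

\begin{theorem} \label{t3.2}
There exists $\eps_0=\eps_0(n,a_1,a_2)>0$ with the following property. If Hypothesis \ref{h3.1} holds and the coefficients are $(\eps_0,E)$-small, then $M_a+E$ is strictly m-accretive, and both $S=M_a$ and $S=M_a^*$ satisfy
\begin{equation} \label{3.4}
\dom\big((S+E)^{1/2}\big)=W^{1,2}(\bbR^n),\quad\big\|(S+E)^{1/2}u\big\|_2\approx\|u\|_{1,E}.
\end{equation}
\end{theorem}

The following consequence comprises \cite[Theorems 4.2 and 4.7]{GHN16}.

\begin{corollary} \label{c3.3}
Assume Hypothesis \ref{h3.1}. \\
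$(i)$ Suppose that $\B_{j,\infty}=0$, $V_\infty=0$, and $\|\B_1\|_n+\|\B_2\|_n+\|V\|_{n/2}\leq\eps_0$. Then $M_a$ is m-accretive, and
$$
\dom\big(M_a^{1/2}\big)=W^{1,2}(\bbR^n),\quad\big\|M_a^{1/2}u\big\|_2\approx\|\nabla u\|_2.
$$
$(ii)$ If $n\geq3$, then \eqref{3.4} holds for $M_a$ and $M_a^*$ and all large $E$, with no smallness assumption. If $M_a$ is itself accretive, then $\dom\big(M_a^{1/2}\big)=W^{1,2}(\bbR^n)$ and, for such $E$,
\begin{equation} \label{3.5}
\big\|M_a^{1/2}u\big\|_2^2\lesssim\|\nabla u\|_2^2+E\|u\|_2^2.
\end{equation}
\end{corollary}
\begin{proof}
In $(i)$ the coefficients are $(\eps_0,E)$-small for every $E>0$. Hence $M_a$ is m-accretive, and by \eqref{1.4} we may let $E\downarrow0$ in \eqref{3.4}. In $(ii)$ we move truncations of $\B_{j,n}$ and $V_{n/2}$ into the bounded parts until the remainders have norm at most $\eps_0$. Then \eqref{3.1} holds with $\eps=\eps_0$ for all large $E$. The last assertion follows from \eqref{1.4}.
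\end{proof}

We shall use three standard inequalities, see \cite[Ch.\ V]{St70} and \cite{Ni59}. With $J_\lambda=(-\Delta+\lambda)^{-1/2}$ and $1/q^*=1/q-1/n$, they are
\begin{align}
\|\nabla J_\lambda g\|_q+\lambda^{1/2}\|J_\lambda g\|_q&\leq C\|g\|_q,
&&1<q<\infty,\label{3.6}\\
\|u\|_{q^*}&\leq C\|\nabla u\|_q,
&&u\in W^{1,q}(\bbR^n),\ 1<q<n,\label{3.7}\\
\|u\|_q&\leq C\|u\|_2^{1-\sigma}\|\nabla u\|_2^{\sigma},
&&u\in W^{1,2}(\bbR^n),\label{3.8}
\end{align}
the last one for $\sigma=n(1/2-1/q)\in[0,1)$. Here $C=C(n,q)$; by scaling it does not depend on $\lambda>0$.

The proof of Theorem \ref{t3.2} rests on two lemmas. The first is Meyers' estimate for $M_a$, and we prove it at the end of the section.

\begin{lemma} \label{l3.4}
There exist $\eps_1>0$ and $p\in(2,5/2]$, depending only on $n,a_1,a_2$, such that $s=n(1/2-1/p)\in(0,1)$ and the following holds. Assume Hypothesis \ref{h3.1} with $(\eps_1,E)$-small coefficients, and let $\lambda\geq E$. Then $\gq$ extends to $W^{1,2}(\bbR^n)$, with
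\begin{equation} \label{3.9}
|\gq_\lambda(v,u)|\lesssim\|v\|_{1,\lambda}\|u\|_{1,\lambda},\quad
\Re\gq_\lambda(u,u)\gtrsim\|u\|_{1,\lambda}^2.
\end{equation}
Moreover, for $f\in L^2(\bbR^n)$ one has $R_{M_a}(\lambda)f\in W^{1,p}(\bbR^n)$ and
\begin{equation} \label{3.10}
\|R_{M_a}(\lambda)f\|_{1,\lambda}\lesssim\lambda^{-1/2}\|f\|_2,\quad
\|\nabla R_{M_a}(\lambda)f\|_p\lesssim\lambda^{(s-1)/2}\|f\|_2.
\end{equation}
\end{lemma}

In particular, $M_a+E$ is strictly m-accretive by \eqref{3.9}. The second lemma verifies \eqref{2.2} when no derivative falls on $u$ in the perturbing form.

\begin{lemma} \label{l3.5}
Let $0<\eps\leq\eps_1$, and let $S$ and $T$ be $(\eps,E)$-small operators of the type \eqref{1.2}. Suppose that the form of $T$ minus the form of $S$ equals
$$
\gd(v,u)=-\big(\nabla v,\B u\big)+(v,Uu),\quad u,v\in\cS(\bbR^n),
$$
where $\B$ and $U$ satisfy the conditions on $\B_2$ and $V$ in Hypothesis \ref{h3.1} and \eqref{3.1}. Then
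\begin{equation} \label{3.11}
\int_E^\infty d\lambda\,\|R_T(\lambda)f-R_S(\lambda)f\|_2^2
\lesssim\eps^2\int_E^\infty d\lambda\,\|R_S(\lambda)f\|_2^2,\quad f\in L^2(\bbR^n).
\end{equation}
\end{lemma}
\begin{proof}
Define $r$ by $1/p+1/r+1/n=1$, so that $n(1/2-1/r)=1-s$. H\"older's inequality gives
\begin{equation} \label{3.12}
|\gd(v,u)|\lesssim\eps\|\nabla v\|_p\|u\|_r+\eps E^{1/2}\|v\|_{1,E}\|u\|_2.
\end{equation}
The second term accounts for the bounded parts of $\B$ and $U$. For $U_{n/2}$, which occurs only if $n\geq3$, we have also used $\|v\|_{p^*}\lesssim\|\nabla v\|_p$. By \eqref{3.8} and density, \eqref{3.12} extends to $v\in W^{1,2}(\bbR^n)\cap W^{1,p}(\bbR^n)$ and $u\in W^{1,2}(\bbR^n)$.

Let $E\leq\lambda\leq\mu$, and take $v=R_{T^*}(\lambda)g$ and $u=R_S(\mu)h$, with $\|g\|_2=1$. Lemma \ref{l3.4}, applied to $T^*$ and $S$, and \eqref{3.8} yield
\begin{align*}
\|\nabla v\|_p&\lesssim\lambda^{(s-1)/2},&
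\|u\|_r&\lesssim\|u\|_2^s\|\nabla u\|_2^{1-s}\lesssim\mu^{-(1+s)/2}\|h\|_2,\\
E^{1/2}\|v\|_{1,E}&\lesssim1,&
\|u\|_2&\lesssim\mu^{-1}\|h\|_2.
\end{align*}
As $\mu^{-1}\leq\lambda^{(s-1)/2}\mu^{-(1+s)/2}$, it follows that
\begin{equation} \label{3.13}
|\gd(v,R_S(\mu)h)|\lesssim\eps\lambda^{(s-1)/2}\mu^{-(1+s)/2}\|h\|_2.
\end{equation}

Now $R_S(\lambda)f=\int_\lambda^\infty d\mu\,R_S(\mu)^2f$, and this integral converges in $W^{1,2}(\bbR^n)$ by \eqref{3.10}. The resolvent identity for forms therefore gives
$$
\big(g,R_S(\lambda)f-R_T(\lambda)f\big)=\gd(v,R_S(\lambda)f)
=\int_\lambda^\infty d\mu\,\gd\big(v,R_S(\mu)^2f\big).
$$
Put $\phi(\mu)=\|R_S(\mu)f\|_2$. We use \eqref{3.13} with $h=R_S(\mu)f$, substitute $\mu=\lambda t$, and take the supremum over $g$, to obtain
$$
\|R_T(\lambda)f-R_S(\lambda)f\|_2\lesssim\eps\int_1^\infty dt\,t^{-(1+s)/2}\phi(\lambda t).
$$
The norm of $\lambda\mapsto\phi(\lambda t)$ in $L^2((E,\infty))$ is at most $t^{-1/2}$ times that of $\phi$. Since $\int_1^\infty dt\,t^{-1-s/2}=2/s$, Minkowski's inequality proves \eqref{3.11}.
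\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}]
Fix $\eps_0\leq\eps_1$ so small that \eqref{3.11}, with $\eps=\eps_0$, implies \eqref{2.2}. Lemma \ref{l2.2} then shows that, for any pair $(S,T)$ as in Lemma \ref{l3.5} with $\eps=\eps_0$,
\begin{equation} \label{3.14}
\text{\eqref{3.4} for $S^*$ implies \eqref{3.4} for $T^*$.}
\end{equation}

We also need an observation of Kato \cite{Ka62} and Lions \cite{Li62}: for an $(\eps_0,E)$-small operator $S$ with form $\gq$,
\begin{equation} \label{3.15}
\text{\eqref{3.4} for $S^*$ implies \eqref{3.4} for $S$.}
\end{equation}
To see this, let $D=S+E$ and $u\in\dom(D)$. By assumption, $(D^*)^{1/2}$ maps $W^{1,2}(\bbR^n)$ onto $L^2(\bbR^n)$. Hence, with $v$ ranging over $W^{1,2}(\bbR^n)\setminus\{0\}$, \eqref{3.9} gives
$$
\big\|D^{1/2}u\big\|_2=\sup_v\frac{|(v,Du)|}{\|(D^*)^{1/2}v\|_2}
\approx\sup_v\frac{|\gq_E(v,u)|}{\|v\|_{1,E}}\approx\|u\|_{1,E}.
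$$
Since $\dom(D)$ is a core for both $D^{1/2}$ and $\gq$, this proves \eqref{3.15}.

By \eqref{3.3} and \eqref{1.4}, the operator $L_a^*=L_{a^*}$ satisfies \eqref{3.4}. Let
$$
N_a=L_a+\dv\big(\B_2\dott\big)+V
$$
be the operator obtained from $M_a$ by deleting $\B_1$. Lemma \ref{l3.5} applies to the pair $(L_a,N_a)$. So \eqref{3.4} holds for $N_a^*$ by \eqref{3.14}, and for $N_a$ by \eqref{3.15}. According to \eqref{3.2},
$$
M_a^*=N_a^*-\dv\Big(\ol{\B_1}\dott\Big)
$$
in the sense of forms, so Lemma \ref{l3.5} also applies to the pair $(N_a^*,M_a^*)$. Thus \eqref{3.4} holds for $M_a$ by \eqref{3.14}, and for $M_a^*$ by \eqref{3.15}.
\end{proof}

\begin{remark} \label{r3.6}
$(i)$ In \cite[Theorem 4.7]{GHN16} the upper bound is written as
$$
\big\|M_a^{1/2}u\big\|_2^2\leq(C_1+\eta C_2)\|\nabla u\|_2^2+(4\eta)^{-1}C_2\|u\|_2^2,\quad\eta>0.
$$
For $0<\eta\leq1$ this follows from \eqref{3.5}, with $C_1=C_1(n,a_1,a_2)$ and $C_2=4C_1E$. By \eqref{3.1}, the choice of $E$ depends only on $\eps_0$ and the norms of the bounded parts. Some upper restriction on $\eta$ is necessary, as the example $M_a=-\Delta+1$ shows. \\
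$(ii)$ The conditional statement \cite[Theorem 4.6]{GHN16}, an intermediate step in the original proof, is bypassed here and is not reproved.
\end{remark}

It remains to establish the resolvent bounds.

\begin{proof}[Proof of Lemma \ref{l3.4}]
Suppose that the coefficients are $(\eps,E)$-small with $\eps\leq1$. Fix $\lambda\geq E$, and put $J=J_\lambda$, $q=5/2$, and $q'=5/3$. We claim that, for $u,v\in\cS(\bbR^n)$,
\begin{equation} \label{3.16}
|\gw(v,u)|\lesssim\eps\big(\|\nabla v\|_{q'}+\lambda^{1/2}\|v\|_{q'}\big)
\big(\|\nabla u\|_q+\lambda^{1/2}\|u\|_q\big).
\end{equation}
For the bounded parts of the coefficients this is H\"older's inequality. If $n\geq3$, the terms containing $\B_{1,n}$, $\B_{2,n}$, and $V_{n/2}$ are bounded by
$$
\eps\|v\|_{(q')^*}\|\nabla u\|_q,\quad\eps\|\nabla v\|_{q'}\|u\|_{q^*},\quad
\eps\|v\|_{(q')^*}\|u\|_{q^*},
$$
respectively, and \eqref{3.7} applies. If $n=2$, the first bound remains valid because $q'<2$. The second term then equals $\big(v,\B_{2,n}\cdot\nabla u\big)$, since $\dv\B_{2,n}=0$, and is bounded like the first. The third term is absent. This proves \eqref{3.16}.

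By \eqref{3.16} and \eqref{3.6}, the form $\gw(Jg,Jh)$, $g,h\in\cS(\bbR^n)$, defines an operator of norm $\lesssim\eps$ on $L^{5/2}(\bbR^n)$. By \eqref{3.2} the same is true of its adjoint, so this operator also has norm $\lesssim\eps$ on $L^{5/3}(\bbR^n)$. By the Riesz--Thorin theorem it has norm $\lesssim\eps$ on $L^2(\bbR^n)$. Since $J$ maps $\cS(\bbR^n)$ onto itself and $\|Jg\|_{1,\lambda}=\|g\|_2$, this means that
$$
|\gw(v,u)|\lesssim\eps\|v\|_{1,\lambda}\|u\|_{1,\lambda}.
$$
Ellipticity now gives \eqref{3.9}, provided that $\eps\leq\eps_1(n,a_1,a_2)$.

Define $G$ by $(g,Gh)=\gq_\lambda(Jg,Jh)$. By \eqref{3.6}, \eqref{3.9}, and \eqref{3.16}, there are constants $0<c<\Lambda$, depending only on $n,a_1,a_2$, such that $\Re(g,Gg)\geq c\|g\|_2^2$ and $G$ has norm at most $\Lambda$ on $L^2(\bbR^n)$ and on $L^{5/2}(\bbR^n)$. With $\tau=c/\Lambda^2$ one obtains
$$
\|I-\tau G\|_{L^2\to L^2}^2\leq1-2\tau c+\tau^2\Lambda^2=1-c^2/\Lambda^2,\quad
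\|I-\tau G\|_{L^{5/2}\to L^{5/2}}\leq2.
$$
By the Riesz--Thorin theorem there are $p\in(2,5/2]$ and $\rho<1$, depending only on $n,a_1,a_2$, such that $s<1$ and $\|I-\tau G\|_{L^p\to L^p}\leq\rho$. Hence the series $G^{-1}=\tau\sum_{k\geq0}(I-\tau G)^k$ converges on both $L^2(\bbR^n)$ and $L^p(\bbR^n)$, with norms $\lesssim1$.

The definition of $G$ shows that $R_{M_a}(\lambda)=JG^{-1}J$. Therefore
$$
\|R_{M_a}(\lambda)f\|_{1,\lambda}=\big\|G^{-1}Jf\big\|_2\lesssim\lambda^{-1/2}\|f\|_2.
$$
Finally, $Jf\in L^p(\bbR^n)$ by \eqref{3.8}. So \eqref{3.6} shows that $R_{M_a}(\lambda)f\in W^{1,p}(\bbR^n)$ and
$$
\|\nabla R_{M_a}(\lambda)f\|_p\lesssim\|Jf\|_p
\lesssim\|Jf\|_2^{1-s}\|\nabla Jf\|_2^s\leq\lambda^{(s-1)/2}\|f\|_2.
$$
This proves \eqref{3.10}.
\end{proof}

\appendix

\section{The Quadratic Estimate} \label{sA}

Up to the values of the constants, Lemma \ref{l2.1} is contained in \cite{Mc86} and \cite[Theorems F and G]{ADM96}. We recall the standard proof based on Sz.-Nagy's dilation theorem \cite[Theorem I.8.1]{SF70}. That theorem states that a strongly continuous contraction semigroup on $\cH$ is the compression of a strongly continuous unitary group on a larger Hilbert space.

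\begin{proof}[Proof of Lemma \ref{l2.1}]
Let $D-\delta$ be m-accretive, with $\delta>0$. The dilation theorem provides a self-adjoint operator $H$ such that $e^{-xD}=Pe^{-xN}|_{\cH}$ for $x\geq0$, where $N=\delta+iH$ and $P$ is the orthogonal projection onto $\cH$. The formulas
$$
D^{-1/2}=\int_0^\infty dx\,(\pi x)^{-1/2}e^{-xD},\quad
(D+t)^{-1}=\int_0^\infty dx\,e^{-tx}e^{-xD}
$$
express $D^{1/2}(D+t)^{-1}=D^{-1/2}-tD^{-1/2}(D+t)^{-1}$ as an absolutely convergent integral of the operators $e^{-xD}$. The same formulas hold for $N$, and so
$$
D^{1/2}(D+t)^{-1}=PN^{1/2}(N+t)^{-1}\big|_{\cH},\quad t>0.
$$
For $\Re z>0$ one has $|z+t|^2\geq|z|^2+t^2$, and hence $\int_0^\infty dt\,|z|\,|z+t|^{-2}\leq\pi/2$. The spectral theorem for $H$ now gives
\begin{equation} \label{A.1}
\int_0^\infty dt\,\big\|D^{1/2}(D+t)^{-1}g\big\|^2\leq\frac\pi2\|g\|^2,\quad g\in\cH.
\end{equation}
With $g=D^{-1/2}f$ this is the upper bound in \eqref{2.1}.

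For the lower bound, note that $\int_0^bdt\,D(D+t)^{-2}g=b(D+b)^{-1}g\to g$ as $b\to\infty$. By the Cauchy--Schwarz inequality and \eqref{A.1} for $D^*$,
\begin{align*}
\|g\|^2&=\int_0^\infty dt\,\big((D^*)^{1/2}(D^*+t)^{-1}g,\,D^{1/2}(D+t)^{-1}g\big)\\
&\leq(\pi/2)^{1/2}\|g\|\bigg(\int_0^\infty dt\,\big\|D^{1/2}(D+t)^{-1}g\big\|^2\bigg)^{1/2}.
\end{align*}
Taking $g=D^{-1/2}f$ once more completes the proof.
\end{proof}

\end{document}
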